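\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bulk}{\mathrm{bulk}}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Necessary and sufficient conditions for the\\[.2cm] robustness of preferential attachment with fitness}

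\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

{\leftskip=1truecm \rightskip=1truecm \small

\noindent{\slshape\bfseries Abstract.}
Dereich and Ortgiese proved that the degree-weighted fitness distribution of a preferential attachment network converges, possibly with Bose-Einstein condensation, if the degree increments have the right means, have variances bounded by a multiple of the means, and are negatively correlated. We remove the last two hypotheses. Given the means, their limit theorem holds in probability if and only if the number of edges obeys the weak law of large numbers. The almost sure analogue is true for independent outdegrees and false in general. We extend the result to nonlinear attachment rules and to stationary, possibly unbounded fitnesses. Finally, suppose that a bounded fitness multiplies an arbitrary function $g$ of the degree, and that the predicted normalisation $\theta^*$ is finite. We show that the limit is insensitive to the attachment law if and only if $\limsup g(k)/k\le\theta^*$ in the fit-get-richer phase, and if and only if $g(k)/k$ converges in the Bose-Einstein phase.
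\bigskip

\noindent{\slshape\bfseries Keywords.} Bianconi-Barab\'asi model, nonlinear preferential attachment, condensation, universality, renewal equation.
\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} Primary 05C80; Secondary 60F15, 60G42, 60K05.

}

\section{Introduction}

In the network model of Bianconi and Barab\'asi~\cite{BB01}, every vertex carries a random fitness, and an arriving vertex chooses its neighbours with probabilities proportional to fitness times degree. If fitnesses close to the maximal value are rare enough, then a positive fraction of the edges escapes to ever fitter vertices. This is known as Bose-Einstein condensation. The physical derivation uses only the expected degree increments. It therefore suggests that the limit is the same however the edges of a new vertex are drawn. This article determines to what extent that is true.

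The first proofs, in~\cite{BCDR07} and~\cite{Bha07}, concern trees and use urns and branching processes. Dereich and Ortgiese~\cite{DO14} found a bootstrap argument that needs no such representation. Besides the expected increments, they assume a variance bound and negative correlations. These assumptions allow for fixed and for Poisson outdegrees, but they exclude some very simple models. Suppose, for instance, that each vertex has an independent random number of edges and places them independently, as in the model without fitness of~\cite{DEHH09}. Then the correlations are positive as soon as the variance of the outdegree exceeds its mean.

Later work has gone in several directions. The structure of the condensate is studied in~\cite{Der16} for a deterministic normalisation and in~\cite{DMM17} for reinforced branching processes. Additive fitness is treated in~\cite{LO20}, again under assumptions on variances and correlations. For affine rules without fitness, \cite{GHHR22} shows that several models with random outdegrees have the same local limit. Nonlinear rules are well understood if the normalisation is deterministic, see~\cite{DM09, BDO19}. For trees they can be handled by Nerman's theorem~\cite{Ner81} when a Malthusian parameter exists, see~\cite{RTV07}. In this way Iyer~\cite{Iye23} treats trees with a general function of fitness and degree. He also establishes condensation and a degenerate phase for affine rules, and conjectures a formula for the limiting normalisation of a general tree. These branching process arguments depend on the exact attachment law.

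We first show that in the theorem of~\cite{DO14} one can replace the variance and correlation assumptions by a condition that is plainly necessary, namely the law of large numbers for the total number of edges. This gives an exact criterion for convergence in probability. For independent outdegrees it also gives an exact criterion for almost sure convergence. The fitnesses need not be independent, and the expected increments need only be correct asymptotically.

We then prove the corresponding statement for nonlinear rules and unbounded fitnesses, including the joint distribution of degree and fitness. Here a second necessary condition appears: vertices of small degree must rarely receive multiple edges. Our last result shows that robustness has a boundary. Among the rules that multiply a bounded fitness by a function of the degree, and have a finite predicted normalisation, we characterise those for which the two conditions guarantee the predicted limit.

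Instead of bootstrapping bounds on the normalisation, we use the normalisation as a clock. On this time scale, every subsequential limit of the number of vertices solves a linear renewal equation that extends into the infinite past, and the condensate enters as a source term. Positivity and a theorem of Choquet-Deny type~\cite{CD60, LR82} leave only one solution. Passing to limit trajectories is a standard idea in stochastic approximation, see~\cite{Ben99}, and the birth process in our renewal equation is the one used for trees in~\cite{RTV07, Bha07, Iye23}.

\section{Definitions and main results}

We largely follow the notation of~\cite{DO14}. A \emph{network} is a sequence $(\cG_n)_{n\in\N}$ of random directed multigraphs. The graph $\cG_1$ is the isolated vertex $1$, and $\cG_{n+1}$ arises from $\cG_n$ by adding the vertex $n+1$ together with $D_{n+1}<\infty$ edges from it to older vertices. We put $D_1=0$ and write $\cE_n=D_1+\dots+D_n$ for the number of edges. The \emph{impact} $\cZ_n(i)$ of a vertex $i\le n$ is one plus its indegree in $\cG_n$, and $\Delta\cZ_n(i)=\cZ_{n+1}(i)-\cZ_n(i)$.

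Vertex $i$ has a \emph{fitness} $\cF_i$ with values in a measurable space $\IF$. We fix a filtration $(\cH_n)$ to which $(\cG_n,\cF_n)$ is adapted, and write $\E_n$ and $\p_n$ for conditioning on $\cH_n$. An \emph{attachment rule} is a measurable function $a\colon\IF\times\N\to(0,\infty)$, and $a(\cF_i,\cZ_n(i))$ is the \emph{weight} of vertex $i$ at time $n$. Given $\la>0$, the total weight and the normalisation are
\[
W_n=\sum_{i=1}^n a(\cF_i,\cZ_n(i)),\qquad \bar\cF_n=\frac{W_n}{\la n}.
\]

\noindent{\bf Assumptions.} The following two assumptions are in force throughout.
\begin{itemize}
\item[{\bf (B0)}] The sequence $(\cF_i)$ is stationary and ergodic, with marginal distribution $\mu$.
\item[{\bf (B1)}] Almost surely $\frac1n\sum_{m\le n}e_m\to0$, where
\[
e_m=\sum_{i=1}^m\Bigl|\E_m[\Delta\cZ_m(i)]-\frac{a(\cF_i,\cZ_m(i))}{m\bar\cF_m}\Bigr| .
\]
\end{itemize}
In~\cite{DO14} the fitnesses are independent, $a(f,k)=fk$, and it is assumed that (A1) $e_n=0$ for all $n$, that (A2) the conditional variance of $\Delta\cZ_n(i)$ is at most a constant times its conditional mean, and that (A3) the $\Delta\cZ_n(i)$ are conditionally nonpositively correlated.

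Our results involve two conditions, each of which may hold in probability or almost surely. Call a vertex \emph{$K$-light} at time $m$ if its impact and its weight are both at most $K$.
\begin{itemize}
\item[{\bf (E)}] $\cE_n/n\to\la$.
\item[{\bf (M)}] For every $K\in\N$ one has $M_n(K)/n\to0$, where
\[
M_n(K)=\sum_{m<n}\sum_{i\le m}\Delta\cZ_m(i)\,\ind\{\Delta\cZ_m(i)\ge2,\ i\text{ is $K$-light at time }m\}.
\]
\end{itemize}
Condition (E) does not follow from (A1), since the means may be carried by events of summable probability.

We call the outdegrees \emph{independent} if $\sup_n\E D_n<\infty$ and $D_{n+1}$ is independent of $\cH_n$ for every $n$. We call them \emph{dominated} if there are independent nonnegative variables $D_n^*$ with bounded means such that, almost surely,
\[
\p_n(D_{n+1}>x)\le\p(D^*_{n+1}>x)\ \text{ for all }n,x,\qquad\text{and}\qquad \frac1n\sum_{m\le n}(D^*_m-\E D^*_m)\to0 .
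\]

\begin{remark}\label{re:dom}
Under (A1)--(A3) one has $\E_n[D_{n+1}^2]\le C$ for a constant $C$. The outdegrees are then dominated by i.i.d.\ variables with tail $\min(1,C/x^2)$.
\end{remark}

\begin{example}\label{ex:iid}\emph{Random outdegree.}
Let each $D_{n+1}$ be a copy, independent of $\cH_n$, of a variable $D$ with mean $\la$. Let the edges choose their endpoints independently with probabilities $p_i=a(\cF_i,\cZ_n(i))/W_n$. The increments at $i\ne j$ have conditional covariance $p_ip_j(\mathrm{Var}\,D-\la)$. So (A3) fails if $\mathrm{Var}\,D>\la$, and (A2) fails if $\mathrm{Var}\,D=\infty$. However, (B1), (E) and (M) always hold almost surely. If $|a(f,k+1)-a(f,k)|$ is bounded, this remains true when the weights are updated after every edge. We check these claims at the end of Section~\ref{se:prelim}.
\end{example}

The objects of interest are the random measures
\[
\Gamma_n=\frac1n\sum_{i=1}^n\cZ_n(i)\,\delta_{\cF_i},\qquad \Gamma_n^{(k)}=\frac1n\sum_{i=1}^n\ind\{\cZ_n(i)=k\}\,\delta_{\cF_i}.
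\]
We begin with the linear rule. By Remark~\ref{re:dom}, our first theorem contains the main theorem of~\cite{DO14}.

\begin{thm}\label{thm:main}
Let $\mu$ be a distribution on $(0,1]$ with essential supremum $1$, let $a(f,k)=fk$, and assume (B0) and (B1). If $\int\frac f{1-f}\,\mu(df)\ge\la$, let $\theta^*\ge1$ solve $\int\frac f{\theta^*-f}\,\mu(df)=\la$. Otherwise let $\theta^*=1$. Consider the statement
\begin{equation}\label{eq:DO}
\bar\cF_n\to\theta^*\quad\text{and}\quad\Gamma_n\to\Gamma:=\frac{\theta^*}{\theta^*-f}\,\mu(df)+\Bigl(\la-\int\frac f{\theta^*-f}\,\mu(df)\Bigr)\delta_1\ \text{ weakly}.
\end{equation}
\begin{itemize}
\item[(i)] \eqref{eq:DO} holds in probability if and only if (E) holds in probability.
\item[(ii)] If the outdegrees are dominated, then \eqref{eq:DO} holds almost surely.
\item[(iii)] If the outdegrees are independent, then \eqref{eq:DO} holds almost surely if and only if (E) holds almost surely.
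\end{itemize}
\end{thm}

The hypothesis of independence cannot be dropped from part (iii).

\begin{prop}\label{prop:as}
Let $\mu$, $a$ and $\la$ be as in Theorem~\ref{thm:main}, with $\mu\neq\delta_1$. There is a network with i.i.d.\ fitnesses that satisfies (A1) and (A3), and for which, almost surely, (E) holds but $\Gamma_n$ does not converge to $\Gamma$.
\end{prop}

We turn to general rules. For $\theta\ge0$ put
\[
\Lambda_k(\theta)=\int\prod_{l=1}^k\frac{a(f,l)}{a(f,l)+\theta}\,\mu(df),\qquad \Lambda(\theta)=\sum_{k\ge1}\Lambda_k(\theta),\qquad \theta^*=\inf\{\theta:\Lambda(\theta)\le\la\}\in(0,\infty].
\]
This is the analogue of the value conjectured for trees in~\cite{Iye23}. If $\theta^*<\infty$, then by monotone convergence
\[
\omega:=\la-\Lambda(\theta^*)\ge0 .
\]
We speak of the \emph{fit-get-richer phase} if $\omega=0$, of the \emph{Bose-Einstein phase} if $\omega>0$, and of the \emph{degenerate phase} if $\theta^*=\infty$. For $\theta^*<\infty$ define
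\[
\Gamma^{(k)}(df)=\frac{\theta^*}{a(f,k)+\theta^*}\prod_{l=1}^{k-1}\frac{a(f,l)}{a(f,l)+\theta^*}\,\mu(df),\qquad\Gamma^{\bulk}=\sum_{k\ge1}k\,\Gamma^{(k)} .
\]
Directly from these definitions,
\begin{equation}\label{eq:moments}
\sum_{l>k}\Gamma^{(l)}(\IF)=\Lambda_k(\theta^*),\qquad\int a(f,k)\,\Gamma^{(k)}(df)=\theta^*\Lambda_k(\theta^*),\qquad\Gamma^{\bulk}(\IF)=1+\la-\omega .
\end{equation}

Let $F$ have law $\mu$. Given $F$, let $(Y_t)_{t\ge0}$ start at $1$ and jump from $k$ to $k+1$ at rate $a(F,k)$, with $Y_t=\infty$ after a possible explosion. Call a measurable function $\psi$ on $\IF\times\N$ \emph{sublinear} if for every $\eps>0$ there is a $\mu$-integrable $b_\eps\ge0$ with
\[
|\psi(f,k)|\le\eps k+b_\eps(f)\qquad\text{for all }f,k .
\]
We consider three classes of rules.
\begin{itemize}
\item[{\bf (R1)}] $\theta^*<\infty$, $\omega=0$, and $(a(f,k)-\theta^*(k-1))^+$ is sublinear.
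\item[{\bf (R2)}] $a(f,k)-\gamma(f)(k-1)$ is sublinear for some measurable $\gamma\colon\IF\to[0,\infty)$.
\item[{\bf (R3)}] $a$ is nondecreasing in $k$, and $\E Y_t=\infty$ for all $t>0$.
\end{itemize}

\begin{example}\label{ex:rules}
(a) \emph{Affine rules} $a(f,k)=\gamma(f)(k-1)+\beta(f)$, with $\gamma\ge0$ and $\beta>0$, include multiplicative and additive fitness. They satisfy (R2) if $\beta$ is integrable and (R3) otherwise.

(b) \emph{Power rules} $a(f,k)=fk^p$, with $p\ge0$, are covered for every $\mu$ on $(0,\infty)$. For $p>1$, explosion gives (R3). For $p<1$ and $\E F^{1/(1-p)}<\infty$, Young's inequality gives (R2) with $\gamma=0$. If this moment is infinite, then (R3) holds: Markov's inequality for the jump times shows that, given $F$, one has $Y_t\ge((1-p)Ft/2)^{1/(1-p)}$ with probability at least $1/2$.
\end{example}

\begin{thm}\label{thm:general}
Assume (B0), (B1) and one of (R1)--(R3).
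\begin{itemize}
\item[(i)] Let $\theta^*<\infty$. Then (E) and (M) hold in probability if and only if both of the following statements hold in probability.
\begin{itemize}
\item[(C1)] $\bar\cF_n\to\theta^*$, and
\[
\Gamma_n(A)\to\Gamma^{\bulk}(A),\qquad\Gamma_n(A^c)\to\Gamma^{\bulk}(A^c)+\omega
\]
for every measurable $A$ in the fit-get-richer phase, and for every measurable $A$ with $\sup_A\gamma<\theta^*$ in the Bose-Einstein phase.
\item[(C2)] $\Gamma_n^{(k)}(A)\to\Gamma^{(k)}(A)$ for every $k\in\N$ and every measurable $A$.
\end{itemize}
For affine rules, (E) alone is equivalent to (C1).
\item[(ii)] Let $\theta^*=\infty$. If (E) and (M) hold in probability, then $\bar\cF_n\to\infty$ and $\Gamma^{(1)}_n(\IF)\to1$ in probability. For affine rules, (M) is not needed.
\item[(iii)] If the outdegrees are dominated or independent, then (i) and (ii) also hold with almost sure convergence throughout. In the dominated case (E) holds almost surely.
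\end{itemize}
\end{thm}

Only (R2) is possible in the Bose-Einstein phase, and then $\theta^*$ is the essential supremum of $\gamma$, see Lemma~\ref{le:Lambda}. Thus a mass $\omega$ condenses on the fitnesses of maximal slope.

Finally, we ask which rules allow a theorem of this kind. For $\theta^*<\infty$, call $(a,\mu,\la)$ \emph{robust} if $\bar\cF_n\to\theta^*$ and (C2) hold in probability for every network that satisfies (B0), (B1) and, in probability, (E) and (M).

\begin{thm}\label{thm:class}
Suppose that $\theta^*<\infty$.
\begin{itemize}
\item[(i)] If $(a,\mu,\la)$ is robust, then $\limsup_{k}a(f,k)/k\le\theta^*$ for $\mu$-almost every $f$.
\item[(ii)] Let $\mu$ be a distribution on $(0,1]$ with essential supremum $1$, and let $a(f,k)=f\,g(k)$ for an arbitrary function $g\colon\N\to(0,\infty)$.
\begin{itemize}
\item[] {\bf Fit-get-richer phase.} $(a,\mu,\la)$ is robust if and only if $\limsup_k g(k)/k\le\theta^*$.
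\item[] {\bf Bose-Einstein phase.} $(a,\mu,\la)$ is robust if and only if $g(k)/k$ converges.
\end{itemize}
\end{itemize}
Whenever these conditions fail, there is a counterexample with i.i.d.\ fitnesses in which $e_n=0$ for all $n$, and (E) and (M) hold almost surely.
\end{thm}

\begin{example}
Round the impact up to a power of two, so that $g(k)=2^{\lceil\log_2k\rceil}$. Then $\sum_{l\le k}1/g(l)=\frac12\log_2k+O(1)$, so $\Lambda$ is finite and continuous on $(2\log2,\infty)$, while $\limsup g(k)/k=2$. The model is therefore robust exactly for $\la\le\Lambda(2)$. In particular, robustness is lost strictly inside the fit-get-richer phase.
\end{example}

\begin{remark}
For general rules in the fit-get-richer phase, the necessary condition in Theorem~\ref{thm:class}(i) and the sufficient condition (R1) differ in the integrability of $b_\eps$. In the degenerate phase we only give sufficient conditions. Our counterexamples use multiple edges of growing multiplicity, so a particular network, such as the tree, may converge for a rule that is not robust.
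\end{remark}

\subsubsection*{Outline of the article}

Section~\ref{se:prelim} shows that the law of large numbers for all edges passes to every class of edges. This takes the place of (A2) and (A3). The proof of Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{se:main} is then essentially deterministic. We give step $m$ the duration $1/(m\bar\cF_m)$ and look backwards from step $n$. The rescaled number of vertices has subsequential limits $N$ which satisfy
\begin{equation}\label{eq:renewal}
\la N(t)=\int_0^\infty N(t-u)\,\rho(du)+c(t),\qquad t\le0 .
\end{equation}
Here $\rho$ is the intensity measure of the jumps of $Y$, and $c(t)$ is the mass of edges held by vertices of diverging impact. We show that $N(t)=e^{\theta^*t}$ and $c(0)=\omega$. Section~\ref{se:class} proves Theorem~\ref{thm:class} by using multiple edges to steer vertices to impacts $k$ at which $a(f,k)/k$ differs from $\theta^*$. Section~\ref{se:as} contains the construction for Proposition~\ref{prop:as}.

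\section{Preliminaries}\label{se:prelim}

The first two lemmas concern an arbitrary nonnegative adapted sequence $(D_m)$ and an adapted sequence $(X_m)$ with $|X_m|\le D_m$. Put
\[
R_n=\sum_{m\le n}(X_m-\E_{m-1}X_m),\qquad\bar D_n=\sum_{m\le n}\E_{m-1}D_m .
\]

\begin{lemma}\label{le:weak}
Suppose that $\bar D_n=O(n)$ almost surely, and that $\frac1n\max_{m\le n}D_m$ and $\frac1n(\sum_{m\le n}D_m-\bar D_n)$ tend to zero in probability. Then, in probability and for every $\eps>0$,
\[
\frac1n\sum_{m\le n}\E_{m-1}[D_m\ind\{D_m>\eps n\}]\to0\qquad\text{and}\qquad\frac1n\max_{m\le n}|R_m|\to0 .
\]
\end{lemma}

\begin{proof}
Choose $\eps_n\to0$ with $\p(\max_{m\le n}D_m>\eps_nn)\to0$, and put $X'_m=X_m\ind\{D_m\le\eps_nn\}$. The martingale with increments $X'_m-\E_{m-1}X'_m$ has predictable variation at most $\eps_nn\bar D_m$ at time $m$. Stop it just before the predictable process $\bar D$ exceeds $\eps_n^{-1/2}n$. Doob's inequality then shows that its maximal modulus up to time $n$ is $o(n)$ in probability.

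Taking $X=D$, we find that, up to errors which are $o(n)$ in probability,
\[
\sum_{m\le n}\E_{m-1}[D_m\ind\{D_m\le\eps_nn\}]=\sum_{m\le n}D_m=\bar D_n .
\]
Hence $\sum_{m\le n}\E_{m-1}[D_m\ind\{D_m>\eps_nn\}]=o(n)$ in probability, which gives the first claim. The same sum bounds $\sum_{m\le n}|\E_{m-1}[X_m-X'_m]|$, and the second claim follows.
\end{proof}

For the almost sure version we show that the Chernoff bound for $R_n$ is controlled by actual deviation probabilities of the dominating sequence. The use of exponential tilting on dyadic blocks is in the spirit of Nagaev's criterion for the strong law~\cite{Nag72}.

\begin{lemma}\label{le:strong}
If $(D_m)$ is dominated, then $R_n/n\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $\ell=\sup_m\E D^*_m$, fix $\eps\in(0,1)$ and put $\eta=\eps^2/(32(\ell+1))$. For $m\in I_j=\{2^j+1,\dots,2^{j+1}\}$ define
\[
U_m=\min(2^{-j}D^*_m,\eta),\qquad X'_m=2^{-j}X_m\ind\{D_m\le\eta2^j\},\qquad T_j=\sum_{m\in I_j}(U_m-\E U_m).
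\]
As $D^*_m/m\to0$ almost surely, independence gives $\sum_j\sum_{m\in I_j}\p(D^*_m>\eta2^j)<\infty$. Lemma~\ref{le:weak}, applied to $(D_m^*)$, gives $\sum_{m\in I_j}\E[D^*_m\ind\{D^*_m>\eta2^j\}]=o(2^j)$. These two facts have two consequences. First, $T_j\to0$ almost surely, and since the $T_j$ are independent,
\begin{equation}\label{eq:Tsum}
\sum_j\p(T_j>\eps/2)<\infty .
\end{equation}
Second, by domination, replacing $2^{-j}X_m$ by $X'_m$ changes the compensated partial sums over $I_j$ by $o(1)$, almost surely. Let $R'_j$ be the maximal modulus of the partial sums of $X'_m-\E_{m-1}X'_m$ over $I_j$. It suffices to show that $\sum_j\p(R'_j>3\eps)<\infty$, because summing over blocks then gives $\limsup|R_n|/n\le8\eps$ almost surely.

Put $\Phi_j(u)=\sum_{m\in I_j}\E[e^{uU_m}-1-uU_m]$, and let $u_j$ be the largest $u\in[0,j]$ with $\Phi_j'(u)\le\eps$. By convexity, $\Phi_j(u_j)\le\eps u_j$. Since $e^x-1-x\le e^{|x|}-1-|x|$, domination gives
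\[
\E_{m-1}e^{\pm u(X'_m-\E_{m-1}X'_m)}\le\exp\bigl(\E[e^{uU_m}-1-uU_m]\bigr),\qquad u\ge0 .
\]
The maximal inequality for nonnegative supermartingales now yields
\[
\p(R'_j>3\eps)\le2e^{-3\eps u_j+\Phi_j(u_j)}\le2e^{-2\eps u_j}.
\]
The terms with $u_j=j$ are summable. Suppose that $u_j<j$, so that $\Phi_j'(u_j)=\eps$, that is,
\[
\sum_{m\in I_j}\E[U_me^{u_jU_m}]=\sum_{m\in I_j}\E U_m+\eps\le\ell+1 .
\]
Let $\tilde\p$ have density $e^{u_jT_j}/\E e^{u_jT_j}$. The $U_m$ remain independent under $\tilde\p$, and $1\le\E e^{u_jU_m}\le1+\ell je^{\eta j}2^{-j}=1+o(1)$. Under $\tilde\p$, the variable $T_j$ thus has mean $\eps+o(1)$ and variance at most $\eta(\ell+1)=\eps^2/32$. By Chebyshev's inequality, $\tilde\p(\eps/2<T_j<2\eps)\ge1/2$ for large $j$. As $\E e^{u_jT_j}\ge1$, it follows that $\p(T_j>\eps/2)\ge\frac12e^{-2\eps u_j}$. The remaining terms are therefore summable by~\eqref{eq:Tsum}.
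\end{proof}

We return to networks. Put $\tau_m=\la/W_m=1/(m\bar\cF_m)$, and for a function $\psi$ on $\IF\times\N$ write
\[
\tot{\psi}_m=\sum_{i\le m}\psi(\cF_i,\cZ_m(i)),\qquad Q_m(\psi)=\sum_{l<m}\sum_{i\le l}\psi(\cF_i,\cZ_l(i))\,\Delta\cZ_l(i).
\]
Inside such expressions, symbols like $\gamma$ or $k-1$ are read as functions of $(f,k)$. Thus $\tot{a}_m=W_m$ and $\tot{k-1}_m=Q_m(1)=\cE_m$. We write $\mu(\phi)$ for $\int\phi\,d\mu$.

\begin{prop}\label{prop:noise}
If (E) holds in probability, then for every bounded measurable $\psi$,
\begin{equation}\label{eq:noise}
\frac1n\max_{m\le n}\Bigl|Q_m(\psi)-\sum_{l<m}\tau_l\tot{\psi a}_l\Bigr|\to0
\end{equation}
in probability. If the outdegrees are dominated, then \eqref{eq:noise} and (E) hold almost surely.
\end{prop}

\begin{proof}
We may assume that $|\psi|\le1$. Then $X_{l+1}=Q_{l+1}(\psi)-Q_l(\psi)$ satisfies $|X_{l+1}|\le D_{l+1}$ and $|\E_lX_{l+1}-\tau_l\tot{\psi a}_l|\le e_l$. By (B1), $\bar D_n/n\to\la$ almost surely. If (E) holds in probability, then for every $L\in\N$
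\[
\frac1n\max_{m\le n}D_m\le\frac1n\max_{j\le L}\bigl(\cE_{\lceil jn/L\rceil}-\cE_{\lceil(j-1)n/L\rceil}\bigr)\to\frac\la L
\]
in probability, so Lemma~\ref{le:weak} applies. In the dominated case we use Lemma~\ref{le:strong}, and (E) is the case $\psi=1$.
\end{proof}

We also need a lower bound on the total weight.

\begin{lemma}\label{le:lower}
There is a constant $c_0>0$ such that, almost surely, for all large $m$ the inequality $\cE_m\le2\la m$ implies $W_m\ge c_0m$.
\end{lemma}

\begin{proof}
If $\cE_m\le2\la m$, then at least $m/2$ vertices have impact at most $K=2+4\la$. Choose $c_0$ such that $\{f:\min_{k\le K}a(f,k)<4c_0\}$ has $\mu$-measure less than $1/4$. By the ergodic theorem, for large $m$ at least $m/4$ vertices then have weight at least $4c_0$.
\end{proof}

Let $\rho$ be the sum of the laws of the successive jump times of $Y$. It is absolutely continuous, has infinite mass, and satisfies
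\[
\rho([0,t])=\E Y_t-1,\qquad\int e^{-\theta t}\rho(dt)=\Lambda(\theta).
\]
In particular, (R3) implies $\theta^*=\infty$. For an affine rule one has $\E[Y_t-1\,|\,F]=\int_0^t\beta(F)e^{\gamma(F)u}\,du$, and hence
\begin{equation}\label{eq:affine}
\Lambda(\theta)=\int\frac{\beta}{(\theta-\gamma)^+}\,d\mu .
\end{equation}

\begin{lemma}\label{le:Lambda}
(i) Suppose that $a(f,k)\le s(k-1)+b(f)$ with $s\ge0$ and $b$ integrable. Then $\theta^*<\infty$, and $\theta^*>s$ implies $\omega=0$.

(ii) Under (R2) one has $\operatorname{ess\,sup}\gamma\le\theta^*$, with equality if $\omega>0$ or $\theta^*=\infty$.
\end{lemma}

\begin{proof}
(i) As $\Lambda$ is monotone in $a$, \eqref{eq:affine} gives $\Lambda(\theta)\le\mu(b)/(\theta-s)$ for $\theta>s$. So $\Lambda$ is finite and continuous on $(s,\infty)$ and vanishes at infinity.

(ii) For almost every $f$ one has $a(f,k)/k\to\gamma(f)$. If $\gamma(f)>\theta$, the product in the definition of $\Lambda_k(\theta)$ is $k^{-\theta/\gamma(f)+o(1)}$, which is not summable. This proves the inequality. The cases of equality follow from (i), which applies to every $s>\operatorname{ess\,sup}\gamma$ after discarding a null set.
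\end{proof}

We can now check Example~\ref{ex:iid}. There $e_n=0$, the outdegrees are dominated, and $W_n\to\infty$ by Lemma~\ref{le:lower}. A binomial variable $X$ with parameters $d,p$ satisfies $\E[X\ind\{X\ge2\}]\le dp\min(1,dp)$. Hence
\[
\E_n[M_{n+1}(K)-M_n(K)]\le\E_n[D_{n+1}\min(1,KD_{n+1}/W_n)]\to0,
\]
and (M) follows from Lemma~\ref{le:strong}. Now let $|a(f,k+1)-a(f,k)|\le C$. A step with updated weights can be coupled to one without, such that the expected number of differing edges is at most $\E_n[D_{n+1}\min(1,CD_{n+1}/W_n)]\to0$. So (B1) and (M) carry over.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{se:main}

The main work is to show that (E) and (M) are sufficient. We first reduce this to a deterministic problem. Lemma~\ref{le:bulk} then describes the vertices of bounded impact, Lemma~\ref{le:cond} describes the remaining ones, and Proposition~\ref{prop:unique} solves the resulting equation.

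\medskip
\emph{Reduction to a single realisation.} Fix the set $A$ in the theorem. Our argument applies \eqref{eq:noise}, the ergodic theorem and (M), if assumed, to only countably many functions and integers. These are determined by $A$, $a$, $\gamma$ and the functions $b_\eps$ with rational $\eps$. Call a sequence of integers $n\to\infty$ \emph{good} for a realisation if all these limit relations hold along it.

Under the almost sure hypotheses, the full sequence is almost surely good. Under the hypotheses in probability, every sequence has a subsequence that is almost surely good. It is therefore enough to prove the limits along a good sequence for a fixed realisation, and in doing so we may pass to further subsequences. We may also assume that Lemma~\ref{le:lower} applies to the realisation and, under (R2), that $\gamma(\cF_i)\le\theta^*$ for all $i$. For now we suppose that
\begin{equation}\label{eq:bounded}
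\max_{m\le n}W_m=O(n)
\end{equation}
along the sequence. This is justified in the final proof.

\medskip
\emph{The time change.} For $t\le0$ let $m_n(t)$ be the largest $m\in\{1,\dots,n\}$ with $-\sum_{l=m}^{n-1}\tau_l\le t$, and let $m_n(t)=0$ if there is none. Put
\[
[\psi]_n(t)=\frac1n\tot{\psi}_{m_n(t)},\qquad N_n(t)=\frac{m_n(t)}n .
\]
Since $\tau_l\tot{a}_l=\la$, a single step contributes at most $\la\|\psi\|_\infty/n$ to the integral of $[\psi a]_n$. So \eqref{eq:noise} becomes
\begin{equation}\label{eq:flux}
\frac1nQ_{m_n(t)}(\psi)=\int_{-\infty}^t[\psi a]_n(u)\,du+o(1)
\end{equation}
for bounded $\psi$. For integrable $\phi=\phi(f)$ we also have
\begin{equation}\label{eq:count}
\int_{-\infty}^t[a]_n(u)\,du=\la N_n(t)+o(1),\quad [k-1]_n=\la N_n+o(1),\quad[\phi]_n=\mu(\phi)N_n+o(1).
\end{equation}
All these errors are uniform in $t\le0$.

By \eqref{eq:bounded} and \eqref{eq:count}, along a subsequence $N_n$ converges locally uniformly to a nondecreasing Lipschitz function $N$ with $N(0)=1$. By Lemma~\ref{le:lower}, $\liminf[a]_n(t)\ge c_0N(t)$. Fatou's lemma gives $c_0\int_{-\infty}^0N(t)\,dt\le\la$, so that $N(t)\to0$ as $t\to-\infty$.

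Write $a_k=a(\cdot,k)$ and $\pi_k(f,v)=\p(Y_v=k\,|\,F=f)$, and define
\[
B_t(\psi)=\int_{-\infty}^t\sum_{k\ge1}\mu\bigl(\psi(\cdot,k)\,\pi_k(\cdot,t-s)\bigr)\,dN(s).
\]
This is the limit that $[\psi]_n(t)$ would have if the vertices arrived according to $dN$ and then evolved as independent copies of $Y$. By Fubini's theorem,
\[
\rho*N(t):=\int_0^\infty N(t-u)\,\rho(du)=\int_{-\infty}^t(\E Y_{t-s}-1)\,dN(s).
\]
Given $F$, the $k$th jump time of $Y$ has density $a_k\pi_k$. Hence, whenever $\rho*N(t)<\infty$, for bounded $\phi=\phi(f)$,
\begin{equation}\label{eq:bulkflux}
B_t(k-1)=\rho*N(t),\qquad B_t\bigl(\phi\cdot(k-1)\bigr)=\int_{-\infty}^tB_u(\phi a)\,du .
\end{equation}
We define $c=\la N-\rho*N$, in accordance with~\eqref{eq:renewal}.

\begin{lemma}\label{le:bulk}
Assume (M). Then for every $t\le0$,
\begin{itemize}
\item[(i)] $c(t)\ge0$;
\item[(ii)] $\liminf[\psi]_n(t)\ge B_t(\psi)$ if $\psi\ge0$;
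\item[(iii)] $[\psi]_n(t)\to B_t(\psi)$ if $\psi$ is sublinear.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ind_j$ be the indicator of $\{k=j\}$. We first show that, for integrable $\phi$ and $j\in\N$,
\begin{equation}\label{eq:local}
[\phi\ind_j]_n(t)\to B_t(\phi\ind_j).
\end{equation}
Fix $K$ and consider $j\le K$. By the last relation in \eqref{eq:count} we may truncate, and assume that $\phi$ is bounded and vanishes outside $\{\max_{j\le K}a_j\le L\}$, for an integer $L\ge K$. Let $\cC$ be the closure in the supremum norm of the functions $\phi\cdot q(a_1,\dots,a_K)$, where $q$ is a polynomial. This space is separable, and multiplication by $a_j$ is a bounded operator on it.

For $\chi\in\cC$, counting the vertices that enter and leave impact $j$ gives
\[
\bigl|\tot{\chi\ind_j}_m-\ind\{j=1\}\tot{\chi}_m-Q_m(\chi\ind_{j-1})+Q_m(\chi\ind_j)\bigr|\le2\|\chi\|_\infty M_m(L),
\]
where $\ind_0=0$. Indeed, single edges are counted correctly, and a multiple edge matters only if it is received by an $L$-light vertex.

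The functionals $\chi\mapsto[\chi\ind_j]_n(t)$ have norm at most $N_n(t)$. Their increments over $[s,t]$ have norm at most $(1+\la)(N_n(t)-N_n(s))+o(1)$. Along a subsequence they thus converge to functionals $P^j_t$ that are Lipschitz in $t$ and satisfy $\|P^j_t\|\le N(t)$. By \eqref{eq:flux} and (M), first on a countable dense set and then on all of $\cC$,
\[
P^j_t(\chi)-P^j_s(\chi)=\ind\{j=1\}\,\mu(\chi)(N(t)-N(s))+\int_s^t\bigl(P^{j-1}_u(a_{j-1}\chi)-P^j_u(a_j\chi)\bigr)\,du ,
\]
where the term with $P^0$ is absent. Apply the product rule to $u\mapsto P^j_u(e^{-(t-u)a_j}\chi)$ and let $s\to-\infty$. As $N(s)\to0$, we obtain
\[
P^1_t(\chi)=\int_{-\infty}^t\mu\bigl(e^{-(t-u)a_1}\chi\bigr)\,dN(u),\qquad P^j_t(\chi)=\int_{-\infty}^tP^{j-1}_u\bigl(a_{j-1}e^{-(t-u)a_j}\chi\bigr)\,du\quad(j\ge2).
\]
On the other hand, $\pi_1(\cdot,v)=e^{-va_1}$ and $\pi_j(\cdot,v)=\int_0^v\pi_{j-1}(\cdot,w)\,a_{j-1}e^{-(v-w)a_j}\,dw$. By induction, $P^j_t(\chi)=B_t(\chi\ind_j)$. This limit does not depend on the last subsequence, which proves~\eqref{eq:local}.

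Part (ii) follows by applying \eqref{eq:local} to $\min(\psi,K)\ind\{k\le K\}$ and letting $K\to\infty$. Since $\min(k,K)=K-\sum_{j<K}(K-j)\ind_j$, we also get
\[
\int_{-\infty}^t\E\min(Y_{t-s},K)\,dN(s)=\lim_{n}\,[\min(k,K)]_n(t)\le(1+\la)N(t),
\]
and (i) follows as $K\to\infty$. For (iii), use \eqref{eq:local} for $k\le K$, together with
\[
|\psi|\,\ind\{k>K\}\le(\eps+L/K)\,k+b_\eps\ind\{b_\eps>L\}.
\]
Applied to the right-hand side, both $B_t$ and $\limsup_n[\,\cdot\,]_n(t)$ give at most $(\eps+L/K)(1+\la)+\mu(b_\eps\ind\{b_\eps>L\})$. Now let $K\to\infty$, $L\to\infty$ and $\eps\to0$, in this order.
\end{proof}

Under (R2), for measurable $A\subset\IF$ we define measures on $[0,\infty)$ by
\[
\Xi^{n}_t(\varphi)=[\ind_A\,\varphi(\gamma)\,(k-1)]_n(t),\qquad\Xi^{\bulk}_t(\varphi)=B_t\bigl(\ind_A\,\varphi(\gamma)\,(k-1)\bigr).
\]
They sort the edges that point into $A$ by the slope of their endpoint.

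\begin{lemma}\label{le:cond}
(i) Assume (R1) and (M). Then $\limsup[a]_n(t)\le B_t(a)+\theta^*c(t)$, and $e^{-\theta^*t}c(t)$ is nonincreasing.

(ii) Assume (R2), and that either (M) holds or the rule is affine. Then there is a finite measure $\kappa^A$ on $[0,\infty)$ such that, along a subsequence and for every $t\le0$,
\[
\Xi^n_t(dx)\to\Xi^{\bulk}_t(dx)+e^{tx}\kappa^A(dx)\quad\text{weakly}.
\]
In particular, $c(t)=\int e^{tx}\kappa^{\IF}(dx)$.
\end{lemma}

\begin{proof}
(i) Write $a=\theta^*(k-1)+r^+-r^-$, where $r^+$ is sublinear. By \eqref{eq:count} and Lemma~\ref{le:bulk},
\[
\limsup[a]_n(t)\le\theta^*\la N(t)+B_t(r^+)-B_t(r^-)=B_t(a)+\theta^*c(t).
\]
The functions $[a]_n$ are uniformly bounded, so integration gives
\[
\la(N(t)-N(s))\le\int_s^t\bigl(B_u(a)+\theta^*c(u)\bigr)\,du .
\]
By \eqref{eq:bulkflux} this says that $c(t)-c(s)\le\theta^*\int_s^tc(u)\,du$. Gronwall's inequality gives $c(t)\le e^{\theta^*(t-s)}c(s)$.

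(ii) Write $a=\gamma\cdot(k-1)+r$. The functions $[|r|]_n$ are uniformly bounded by \eqref{eq:count}. Hence $\int x\,\Xi^n_t(dx)\le[a]_n(t)+[|r|]_n(t)$ is bounded, and the measures $\Xi^n_t$ are tight. Their increments over $[s,t]$ are nonnegative with mass at most $\la(N_n(t)-N_n(s))+o(1)$. Along a subsequence they thus converge weakly, for every $t$, to measures $\Xi_t$.

Let $\varphi$ be continuous with compact support. Then $[\ind_A\varphi(\gamma)r]_n(u)\to B_u(\ind_A\varphi(\gamma)r)$. Under (M) this is Lemma~\ref{le:bulk}(iii). For an affine rule it follows from \eqref{eq:count}, because $r=\beta$ does not depend on $k$ and $Y$ does not explode. So \eqref{eq:flux} with $\psi=\ind_A\varphi(\gamma)$ gives
\begin{equation}\label{eq:Xi}
\Xi_t(\varphi)-\Xi_s(\varphi)=\int_s^t\bigl(\Xi_u(x\varphi)+B_u(\ind_A\varphi(\gamma)r)\bigr)\,du ,
\end{equation}
first for a countable dense family of such $\varphi$ and then for all of them.

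We claim that $\Xi_t\ge\Xi^{\bulk}_t$. Under (M) this is Lemma~\ref{le:bulk}(ii). For an affine rule and $\varphi\ge0$, the product rule for $u\mapsto\Xi_u(e^{(t-u)x}\varphi)$ gives
\[
\Xi_t(\varphi)\ge\int_{-\infty}^tN(u)\,\mu\bigl(\ind_A\varphi(\gamma)\beta e^{(t-u)\gamma}\bigr)\,du=\Xi^{\bulk}_t(\varphi),
\]
where the equality uses the formula preceding \eqref{eq:affine}. Taking $A=\IF$ shows that $\rho*N$ is finite in this case too.

By \eqref{eq:bulkflux}, the measures $\Xi^{\bulk}_t$ also satisfy \eqref{eq:Xi}. The nonnegative measures $\kappa_t=\Xi_t-\Xi^{\bulk}_t$ therefore satisfy $\kappa_t(\varphi)-\kappa_s(\varphi)=\int_s^t\kappa_u(x\varphi)\,du$. Hence $\kappa_u(e^{-ux}\varphi)$ does not depend on $u$, and we can take $\kappa^A=\kappa_0$. The last assertion follows by comparing total masses for $A=\IF$.
\end{proof}

To solve \eqref{eq:renewal} we use the following special case of a theorem of Lau and Rao~\cite{LR82}.

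\begin{quote}
Let $\sigma\neq0$ be a locally finite, absolutely continuous measure on $[0,\infty)$. Let $h\colon[0,\infty)\to[0,\infty)$ be continuous with $h(x)=\int h(x+y)\,\sigma(dy)$ for all $x\ge0$. Then either $h\equiv0$, or $h(x)=h(0)e^{-\theta x}$ for a real $\theta$ with $\int e^{-\theta y}\sigma(dy)=1$.
\end{quote}

\begin{prop}\label{prop:unique}
Let $N\colon(-\infty,0]\to[0,1]$ be continuous and nondecreasing with $N(0)=1$, and let \eqref{eq:renewal} hold with $c\ge0$. Suppose that either
\begin{itemize}
\item[(a)] $\theta^*<\infty$, $\omega=0$, and $e^{-\theta^*t}c(t)$ is nonincreasing, or
\item[(b)] $c(t)=\int e^{tx}\kappa(dx)$ for a finite measure $\kappa$ on $[0,\infty)$ with $\kappa((\theta^*,\infty))=0$.
\end{itemize}
Then $\theta^*<\infty$, $N(t)=e^{\theta^*t}$ and $c(0)=\omega$. In case (b), $\kappa=\omega\delta_{\theta^*}$.
\end{prop}

\begin{proof}
We have $\rho([0,u])N(-u)\le\la$. So $\rho$ is finite near $0$, and $\rho([0,u])\to0$ as $u\to0$. Suppose that $N$ has a zero, and let $t_0$ be the largest one. Then $c(t_0)=0$, and in both cases $c$ vanishes on $[t_0,0]$. Hence $\la N(t)\le\rho([0,t-t_0])N(t)$ for $t>t_0$, which is impossible for $t$ close to $t_0$. So $N$ is positive and $\sigma=\rho/\la$ is locally finite. Iterating \eqref{eq:renewal} gives
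\begin{equation}\label{eq:iterate}
\la\ge\la N(t)\ge\sum_{j\ge0}\sigma^{*j}*c(t).
\end{equation}

In case (a) one has $c(t-u)\ge e^{-\theta^*u}c(t)$ and $\int e^{-\theta^*u}\sigma(du)=1$. Every term in \eqref{eq:iterate} is then at least $c(t)$, so $c\equiv0$.

In case (b), \eqref{eq:iterate} at $t=0$ gives $\int\sum_j(\Lambda(x)/\la)^j\,\kappa(dx)\le\la$. So $\Lambda(x)<\la$, and thus $x\ge\theta^*$, for $\kappa$-almost every $x$. Consequently either $\kappa=0$, or $\theta^*<\infty$, $\omega>0$ and $\kappa=c(0)\delta_{\theta^*}$.

Put $H=N$ if $c\equiv0$. Otherwise put
\[
H(t)=N(t)-\frac1\la\sum_{j\ge0}\sigma^{*j}*c(t)=N(t)-\frac{c(0)}\omega\,e^{\theta^*t}.
\]
Then $H$ is continuous, nonnegative by \eqref{eq:iterate}, and satisfies $H=\sigma*H$. We apply the theorem of Lau and Rao to $h(x)=H(-x)$. If $H\equiv0$, then $c\not\equiv0$, and $N(0)=1$ gives the assertions. Otherwise $H(t)=H(0)e^{\theta t}$ with $\theta>0$ and $\Lambda(\theta)=\la$. As $\Lambda$ is strictly decreasing where finite, $\theta=\theta^*$ and $\omega=0$. Then $c\equiv0$ and $N(t)=H(t)=e^{\theta^*t}$.
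\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We treat both modes of convergence together. Statement (C1) with $A=\emptyset$ implies (E), and independent outdegrees that satisfy (E) almost surely are dominated by themselves. For almost sure statements we may therefore assume domination, and in all cases Proposition~\ref{prop:noise} is available in the required mode.

\medskip
\emph{Sufficiency for $\theta^*<\infty$.} Here (R1) or (R2) holds, and an affine rule satisfies (R2) by~\eqref{eq:affine}. By Lemma~\ref{le:Lambda}(ii), $a(f,k)\le(\theta^*+1)k+b(f)$ for almost all $f$, with $b$ integrable. This gives~\eqref{eq:bounded}. Lemma~\ref{le:cond} and Proposition~\ref{prop:unique} yield $N(t)=e^{\theta^*t}$ and $c(0)=\omega$. So $B_0$ integrates against the law of $(F,Y_T)$, where $T$ is an independent exponential variable of rate $\theta^*$. That is,
\[
B_0(\psi)=\sum_{k\ge1}\int\psi(f,k)\,\Gamma^{(k)}(df).
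\]
Under (M), statement (C2) is now \eqref{eq:local} at $t=0$. By \eqref{eq:moments}, $B_0(a)=\theta^*(\la-\omega)$.

Suppose that (R1) and (M) hold. Lemmas~\ref{le:bulk}(ii) and~\ref{le:cond}(i) give $\la\bar\cF_n=[a]_n(0)\to\la\theta^*$. Lemma~\ref{le:bulk}(ii) also gives $\liminf\Gamma_n(A)\ge\Gamma^{\bulk}(A)$, and the same for $A^c$. Since $\Gamma_n(\IF)\to1+\la=\Gamma^{\bulk}(\IF)$, (C1) follows.

Suppose instead that Lemma~\ref{le:cond}(ii) applies, and use it for $A$, $A^c$ and $\IF$. All measures involved live on $[0,\theta^*]$, and $\kappa^A+\kappa^{A^c}=\kappa^{\IF}=\omega\delta_{\theta^*}$. Therefore
\[
\la\bar\cF_n=[\gamma\cdot(k-1)]_n(0)+[r]_n(0)\to B_0(a)+\theta^*\omega=\la\theta^* .
\]
Moreover $\Gamma_n(A)\to\Gamma^{\bulk}(A)+\kappa^A(\{\theta^*\})$, and likewise for $A^c$. If $\omega=0$ or $\sup_A\gamma<\theta^*$, then $\kappa^A=0$. This proves (C1).

\medskip
\emph{The degenerate phase.} For an affine rule with $\mu(\beta)=\infty$, we have $\bar\cF_n\to\infty$ because $W_n\ge\sum_{i\le n}\beta(\cF_i)$. In the other cases, suppose that $W_n=O(n)$ along a good sequence. Then \eqref{eq:bounded} holds. Under (R3) this is because $W_m$ increases. Under (R2) it is because $\tot{\gamma\cdot(k-1)}_m$ increases and $\max_{m\le n}\tot{|r|}_m=O(n)$.

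Under (R3) we get $\rho*N(0)=\infty$, since $N$ is positive near $0$. This contradicts Lemma~\ref{le:bulk}(i). Under (R2), Lemma~\ref{le:cond}(ii) and Proposition~\ref{prop:unique} give $\theta^*<\infty$, again a contradiction. Hence $\bar\cF_n\to\infty$.

By \eqref{eq:noise} with $\psi=\ind\{k=1,\,a_1\le L\}$, the number of vertices $i\le n$ with $a(\cF_i,1)\le L$ and $\cZ_n(i)>1$ is at most $\sum_{l<n}\min(\la,L/\bar\cF_l)+o(n)=o(n)$. Letting $L\to\infty$ shows that $\Gamma^{(1)}_n(\IF)\to1$.

\medskip
\emph{Necessity.} We have seen that (C1) implies (E). Assume (C2) as well. By approximation and the ergodic theorem, (C2) extends from indicators to integrable functions, and in particular to the $a_k$. By \eqref{eq:moments}, as $l\to\infty$,
\[
\tau_l\tot{a\ind\{k\le K\}}_l=\frac1{\bar\cF_l}\sum_{k\le K}\int a_k\,d\Gamma^{(k)}_l\to\sum_{k\le K}\Lambda_k(\theta^*).
\]
The left-hand side is at most $\la$, so by \eqref{eq:noise} the sequence $\frac1nQ_n(\ind\{k\le K\})$ has the same limit. By (C2) and \eqref{eq:moments}, so does $\frac1n\tot{\min(k-1,K)}_n$. Comparing increments gives
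\[
Q_n(\ind\{k\le K\})-\tot{\min(k-1,K)}_n\ge\sum_{l<n}\sum_{i\le l}\ind\{\cZ_l(i)=K\}\,(\Delta\cZ_l(i)-1)^+ .
\]
The right-hand side is thus $o(n)$ for every $K$. As $x\le2(x-1)$ for $x\ge2$, (M) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rule is affine with $\gamma(f)=\beta(f)=f$. By \eqref{eq:affine} the two definitions of $\theta^*$ agree. With $T$ as above, $\Gamma^{\bulk}$ has density $\E[Y_T\,|\,F=f]=\theta^*/(\theta^*-f)$, so that $\Gamma=\Gamma^{\bulk}+\omega\delta_1$. Statement (C1) for $A=\emptyset$ and for $A=(0,x]$ with rational $x<1$ implies \eqref{eq:DO}, and \eqref{eq:DO} implies (E). All three parts now follow from Theorem~\ref{thm:general}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{se:class}

Our counterexamples are \emph{batch networks}, defined as follows. The fitness of each new vertex is drawn from $\mu$ independently of the past and of its outgoing edges. Given $\cH_m$, the increments $\Delta\cZ_m(i)$ are independent, with means $q_m(i)$ that satisfy
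\[
1-\eps_m\le\frac{q_m(i)}{\tau_m\,a(\cF_i,\cZ_m(i))}\le1
\]
for a deterministic sequence $\eps_m\to0$. Each increment is either Poisson or a \emph{batch}. The latter means that it takes only the values $0$ and $J$, for an $\cH_m$-measurable integer $J=J_m(i)\in[\la,\sqrt m]$. For every $K$ we require that, from some deterministic time on, vertices of impact at most $K$ have Poisson increments. A \emph{Poisson step} for $(a,\la)$ is one in which all increments are Poisson with means $\tau_m\,a(\cF_i,\cZ_m(i))$.

\begin{lemma}\label{le:batch}
Every batch network satisfies (B1), (E) and (M) almost surely, and
\begin{equation}\label{eq:cheb}
\p\bigl(\tot{k}_m>(2+\la)m\bigr)\le\la m^{-1/2}.
\end{equation}
Moreover, on an independent event of positive probability it coincides with a network that has $e_n=0$ for all $n$ and satisfies (E) and (M) almost surely.
\end{lemma}

\begin{proof}
We have $e_m\le\la\eps_m$, and $D_{m+1}$ has conditional mean at most $\la$ and conditional variance at most $\la\sqrt m$. The martingale strong law gives (E), and Chebyshev's inequality gives \eqref{eq:cheb}. A Poisson variable $X$ of mean $q$ has $\E[X\ind\{X\ge2\}]\le q^2$. So for large $m$, by Lemma~\ref{le:lower},
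\[
\E_m[M_{m+1}(K)-M_m(K)]\le\la K\tau_m=O(1/m).
\]
Hence $\sum_m(M_{m+1}(K)-M_m(K))/m<\infty$ almost surely, and (M) follows from Kronecker's lemma.

For the last claim, toss in step $m$ an independent coin with success probability $2^{-m}$, and follow the batch network until the first success. In that step, add to each $\Delta\cZ_m(i)$ a Poisson variable of mean $2^m(\tau_m\,a(\cF_i,\cZ_m(i))-q_m(i))$. Afterwards use Poisson steps. The means are now exact, (E) and (M) still hold, and with positive probability there is no success.
\end{proof}

We use batches to move vertices up a \emph{ladder}. Its parameters are integers $L\ge2$, $R\ge1$ and $k^*$, and a number $0<\zeta\le1/(1+\la)$. At a time $n\ge(k^*)^2$ we mark some vertices, and give each marked vertex $i$ integer rungs
\[
\cZ_n(i)=k_0(i)<k_1(i)<\dots<k_{R+1}(i)\le k^*,\qquad k_r(i)\le\zeta k_{r+1}(i).
\]
Between the times $n$ and $Ln$, a marked vertex on rung $r\le R$ receives batches of size $k_{r+1}(i)-k_r(i)$. All other increments are Poisson, and all means are exact. Let $X^r_m$ and $V^r_m$ be the total impact and the total weight of the marked vertices on rung $r$ at time $m$. Put $\zeta'=(3+\la)L\zeta$.

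\begin{lemma}\label{le:ladder}
Fix the parameters of the ladder. With probability tending to one as $n\to\infty$, for all $n\le m\le Ln$ and $0\le r<R$,
\[
\tot{k}_m\le(2+\la)Ln,\qquad X^0_m\ge X^0_n-\zeta'n,\qquad X^{r+1}_m\ge\sum_{l=n}^{m-1}\tau_lV^r_l-\zeta'n .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:cheb}. A vertex that has left rung $r\le R$ by time $m$ has $k_r(i)\le\zeta\cZ_m(i)$. So the sum of $k_r(i)$ over these vertices is at most $\zeta\tot{k}_m$, which for $r=0$ gives the second bound.

The number of edges received on rung $r$ up to time $m$ is at most the sum of $k_{r+1}(i)$ over the vertices that have reached rung $r+1$. For $r<R$ it is thus at most $X^{r+1}_m+\zeta\tot{k}_m$. It differs from $\sum_{l=n}^{m-1}\tau_lV^r_l$ by a martingale whose increments have variance at most $\la k^*$. Doob's inequality gives the third bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
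The conditions in (ii) imply (R1) and (R2), respectively, so they are sufficient by Theorem~\ref{thm:general}. For the remaining assertions, assume that
\begin{equation}\label{eq:hyp}
\bar\cF_n\to\theta^*\text{ and (C2) hold in probability for every batch network.}
\end{equation}
By Lemma~\ref{le:batch} it is enough to derive the conditions from \eqref{eq:hyp}. In both parts we construct a batch network in successive stages $j$ of deterministic length. Each stage consists of a long preparation followed by a ladder, and its batches only go to vertices of impact at least $j$.

\medskip
\emph{(i) Rungs of high weight.} Suppose that for some $\alpha>\theta^*$ the set
\[
A=\{f:a(f,k)\ge\alpha k\text{ for infinitely many }k\}
\]
has positive measure. Fix $\theta^*<\theta_1<\theta_2<\alpha$. For stage $j$, choose $k_0\ge j$ such that $A_0=\{f\in A:a(f,k_0)\ge\alpha k_0\}$ has positive measure, and put $\eta=\Gamma^{(k_0)}(A_0)/3>0$. With $T=(\log L)/\theta_2$ we have $e^{\alpha T}=L^{\alpha/\theta_2}$. We can thus choose $L$, then $R$, and then $\zeta$ such that
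\begin{equation}\label{eq:choice}
\eta\sum_{r=0}^R\frac{(\alpha T)^r}{r!}\ge(3+\la)L,\qquad2(R+1)\zeta'e^{\alpha T}<1 .
\end{equation}
For $f\in A_0$ put $k_0(f)=k_0$, and let $k_{r+1}(f)$ be the least $k\ge k_r(f)/\zeta$ with $a(f,k)\ge\alpha k$. Choose $k^*$ such that $A_1=\{f\in A_0:k_{R+1}(f)\le k^*\}$ satisfies $\Gamma^{(k_0)}(A_1)\ge2\eta$.

After the previous stage, make Poisson steps up to a large time $n$. Then mark the vertices with impact $k_0$ and fitness in $A_1$, and run the ladder with rungs $k_r(\cF_i)$. By \eqref{eq:hyp}, applied to the network that continues with Poisson steps forever, $X^0_n\ge\eta n$ with probability tending to one.

Suppose that this bound and those of Lemma~\ref{le:ladder} hold. Put $t_m=\sum_{l=n}^{m-1}\tau_l$, and $x_r(t)=X^r_m/n$ for $t\in[t_m,t_{m+1})$. Since $V^r_l\ge\alpha X^r_l$ and $\tau_lV^r_l\le\la$, for large $n$ and $t\le t_{Ln}$ we have
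\[
x_0(t)\ge\eta-\zeta',\qquad x_{r+1}(t)\ge\alpha\int_0^tx_r(u)\,du-2\zeta'\quad(r<R).
\]
By induction, $x_r(t)\ge\eta(\alpha t)^r/r!-2\zeta'e^{\alpha t}$. If $t_{Ln}\ge T$, then \eqref{eq:choice} gives $\sum_{r\le R}x_r(T)>(2+\la)L$, which contradicts the bound on the total impact. We can therefore fix $n=n_j$ so large that, with $L_j=L$,
\begin{equation}\label{eq:fast}
\p\Bigl(\sum_{l=n_j}^{L_jn_j-1}\frac1{l\bar\cF_l}<\frac{\log L_j}{\theta_2}\Bigr)\ge\frac12 .
\end{equation}

The stages together form a batch network. By \eqref{eq:hyp} it satisfies $\p(\bar\cF_l>\theta_1)\to0$. The sum in \eqref{eq:fast} is at least
\[
\frac1{\theta_1}\Bigl(\log L_j-\sum_{l=n_j}^{L_jn_j-1}\frac1l\,\ind\{\bar\cF_l>\theta_1\}\Bigr),
\]
and the last sum has expectation $o(\log L_j)$. This contradicts \eqref{eq:fast} and proves (i).

\medskip
\emph{(ii) Rungs of low weight.} By (i), $\limsup g(k)/k\le\theta^*$ in both phases. In particular $C=\sup g(k)/k$ is finite. It remains to exclude that $\omega>0$ and $g(k)\le\alpha k$ for infinitely many $k$, where $\alpha<\theta^*$.

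We use stages $j\ge2\la/\omega$. The purpose of the preparation is to store the condensate on vertices of large but bounded impact. Put $\tilde\la=(1-1/j)\la$. For an integer $M\ge j$, let $\tilde a(f,k)=a(f,k)$ if $k\le M$, and $\tilde a(f,k)=(1-1/j)a(f,k)$ otherwise. We mark the quantities belonging to $(\tilde a,\tilde\la)$ with a tilde, and write $\tilde\theta$ for the analogue of $\theta^*$.

We have $\tilde\Lambda(\theta^*)\le\Lambda(\theta^*)<\tilde\la$, while for $\theta<\theta^*$ we have $\tilde\Lambda(\theta)\uparrow\Lambda(\theta)>\la$ as $M\to\infty$. Hence $\tilde\theta\to\theta^*$. For large $M$ it follows that $\tilde\theta>(1-1/j)\theta^*$, and so $(\tilde a,\tilde\la)$ satisfies (R1) by Lemma~\ref{le:Lambda}(i). Moreover, as $M\to\infty$,
\[
\tilde\theta\sum_{k\ge j}\tilde\Lambda_k(\tilde\theta)=\tilde\theta\Bigl(\tilde\la-\sum_{k<j}\Lambda_k(\tilde\theta)\Bigr)\to\theta^*\Bigl(\tilde\la-\sum_{k<j}\Lambda_k(\theta^*)\Bigr)>\frac{\theta^*\omega}2 .
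\]
Fix a large $M$, and then $M'$, such that $\tilde\theta\sum_{k=j}^{M'}\tilde\Lambda_k(\tilde\theta)>\theta^*\omega/2$.

After the previous stage, make Poisson steps for $(\tilde a,\tilde\la)$ up to a large time $n$. Their means are between $(1-1/j)^2$ and $1$ times those for $(a,\la)$, so they are allowed in a batch network. Mark the vertices whose impact at time $n$ lies in $[j,M']$. Theorem~\ref{thm:general} applies, with parameters $(\tilde a,\tilde\la)$, to the network that continues with these steps forever. Together with \eqref{eq:moments} and $a\ge\tilde a$, it shows that $V^0_n\ge\theta^*\omega n/2$ with probability tending to one.

Put $\eta=\la\theta^*\omega/(16C(2+\la))$, which does not depend on $j$. Take $L=2$, $R=1$, and $\zeta$ so small that $\zeta'\le\min(\eta,\theta^*\omega/(4C))$. Give all marked vertices the same rung $k_1\ge M'/\zeta$, chosen with $g(k_1)\le\alpha k_1$, and put $k_2=k^*=\lceil k_1/\zeta\rceil$. If also the bounds of Lemma~\ref{le:ladder} hold, then for $n\le l\le2n$,
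\[
V^0_l\ge V^0_n-C\zeta'n\ge\frac{\theta^*\omega n}4,\qquad\tau_l\ge\frac\la{2C(2+\la)n},
\]
and hence $X^1_{2n}\ge2\eta n-\zeta'n\ge\eta n$. We can thus fix $n=n_j$ such that
\begin{equation}\label{eq:slow}
\p\bigl(X^1_{2n_j}\ge\eta n_j,\ \tot{k}_{2n_j}\le2(2+\la)n_j\bigr)\ge\tfrac12 .
\end{equation}

Again the stages form a batch network. Let $\psi(f,k)=\theta^*k-a(f,k)$. By (E), \eqref{eq:hyp} and \eqref{eq:moments}, in probability,
\[
\frac1n\tot{\psi}_n\to\theta^*(1+\la)-\la\theta^*=\theta^*=\sum_{k\ge1}\int\psi(f,k)\,\Gamma^{(k)}(df).
\]
By (C2), $\frac1n\tot{\psi\ind\{k>K\}}_n$ therefore converges in probability to a constant that tends to zero as $K\to\infty$. On the other hand, given $\eps>0$, we have $\psi(f,k)\ge-\eps k$ for all $k>K$ if $K$ is large, and $\psi(f,k_1)\ge(\theta^*-\alpha)k_1$. For $j>K$, the event in \eqref{eq:slow} thus implies
\[
\frac1{2n_j}\tot{\psi\ind\{k>K\}}_{2n_j}\ge\frac{(\theta^*-\alpha)\eta}2-\eps(2+\la).
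\]
For small $\eps$ and large $K$ this is a contradiction. Hence $g(k)/k\to\theta^*$.
\end{proof}

\section{Proof of Proposition~\ref{prop:as}}\label{se:as}

We use multiple edges of almost macroscopic size, and switch them off as soon as the total number of edges deviates from its mean. This controls the number of edges, but not their endpoints.

\begin{proof}[Proof of Proposition~\ref{prop:as}]
Choose powers of two $s_j\le2^j$ with $s_j\to\infty$ and $s_j=o(\log j)$. Block $j$ consists of the steps from time $n=2^j$ to time $2n$. Put $J=\lceil\la n/s_j\rceil$. At the start of the block we use the following rule. With probability $\la/J$ the new vertex sends $J$ edges to a single old vertex, chosen proportionally to its weight, and otherwise it sends no edges. From the first time $m$ with
\[
|\cE_m-\cE_n-\la(m-n)|>3J
\]
we use Poisson steps until the end of the block.

Both kinds of steps satisfy (A1) and (A3). In block $j$, the steps of the first kind contribute at most $4J=o(2^j)$ in modulus to $\sum_m(D_m-\la)$. The Poisson steps contribute a martingale with bounded conditional variances. Hence (E) holds almost surely.

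Choose $f_0$ with $0<\mu((0,f_0])<1$ and $\mu(\{f_0\})=0$. Divide block $j$ into $s_j$ runs of $n/s_j$ steps. Let $G_j$ be the event that in each run exactly one vertex sends edges, and that it sends $J$ edges to a vertex of fitness at most $f_0$. As long as this pattern is followed, $|\cE_m-\cE_n-\la(m-n)|\le J+s_j$. For large $j$ no switch then takes place.

Almost surely, for all large $j$, we have $\cE_n\le2\la n$ and $\sum_{i\le n}\cF_i\ind\{\cF_i\le f_0\}\ge c_1n$, with a constant $c_1>0$. Before a switch the total weight is then at most a constant times $n$. So each chosen vertex has fitness at most $f_0$ with conditional probability at least some constant $p>0$. The probability of exactly one sender in a run tends to $1/e>1/3$. Thus $\p_n(G_j)\ge(p/3)^{s_j}$ for all large $j$, which is not summable. By L\'evy's extension of the Borel-Cantelli lemma, almost surely infinitely many $G_j$ occur.

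On $G_j$, no vertex with fitness in $A=(f_0,1]$ receives an edge during the block. Along these $j$ we therefore have
\[
2\Gamma_{2n}(A)=\Gamma_n(A)+\mu(A)+o(1).
\]
Weak convergence to $\Gamma$ would force $\Gamma(A)=\mu(A)$. This is false, since $\theta^*/(\theta^*-f)>1$ and $\mu(A)>0$.
\end{proof}

\end{document}
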